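\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem*{wl}{Window Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cw}{\curlywedge}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\me}{\mathrm{me}}
\newcommand{\ov}{\overline}
\newcommand{\udens}{\overline{\operatorname{dens}}\,}
\newcommand{\ldens}{\underline{\operatorname{dens}}\,}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}

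\title{Euclidean and other internal spaces of inter-model sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the inter-model sets with Euclidean internal space among all Delone sets of $\R^d$, assuming neither repetitivity nor the Meyer property. One criterion is arithmetic and involves only the roots of the difference set. Another extends the criterion of Allendes Cerda and Coronel in terms of the address system. We also compute the smallest internal space of an arbitrary inter-model set from its address map and its eigenvalues, and we decide when a repetitive Delone set is mutually locally derivable with, or topologically conjugate to, a Euclidean inter-model set. The last criterion is purely dynamical.
\end{abstract}

\maketitle

\section{Introduction.}

Model sets go back to the work of Meyer \cite{Me72}. One takes a lattice in $\R^d\times H$, where the internal space $H$ is a locally compact Abelian group, and projects to $\R^d$ the lattice points whose second coordinate falls in a window. The usual models of quasicrystals have $H=\R^n$, but finite, toral and $p$-adic factors also occur naturally. A basic problem is to read from a point set whether it is a model set, and with which internal space.

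Schlottmann \cite{Sch98} characterized non-singular model sets by the return times of their patches, and raised the problem of recognizing those with a well-behaved internal space. Baake, Lenz and Moody \cite{BLM07} in the regular case, and Aujogue \cite{Au16a} in general, showed that a repetitive Meyer set is an inter-model set exactly when its hull is almost automorphic. Lenz, Richard and Strungaru \cite{LRS24} characterized regular model sets among all Meyer sets by almost periodicity. In these results the internal space is arbitrary. The Euclidean case was treated by Allendes Cerda and Coronel \cite{AC20}, for repetitive Meyer sets, by a criterion that they describe as almost dynamical. Here we give a characterization that applies to every Delone set, we solve Schlottmann's problem for the other usual classes of internal spaces, and we find the purely dynamical form of the criterion.

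We need some notation to state the results; details are in Sect.~\ref{s:prelim}. A cut and project scheme (CPS) consists of $H$, a subgroup $\Sigma$ of $\R^d$ and a morphism $\star:\Sigma\to H$ with dense image whose graph is a lattice. For $V\subseteq H$ put $\cw(V)=\{x\in\Sigma\mid x^\star\in V\}$. We call $\Lambda$ a \emph{generalized inter-model set} if for some CPS and some $t\in\R^d$,
\begin{equation}\label{e:sandwich}
\cw(U)\subseteq\Lambda+t\subseteq\cw(W),
\end{equation}
where $W$ is compact, $U\subseteq W$ is open and non-empty, and $W\setminus U$ is nowhere dense. It is an \emph{inter-model set} if we can take $W=\ov U$ and $U=W^\circ$, and it is \emph{non-singular} if in addition $\cw(W\setminus U)=\emptyset$. It is \emph{regular} if $W\setminus U$ can be taken of Haar measure zero, and \emph{Euclidean} if $H=\R^n$. We allow $n=0$, which only adds the translates of lattices.

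For a Delone set $\Lambda$ let $\Gamma$ be the group generated by $\Lambda-\Lambda$. If $\Lambda$ is a Meyer set, there is an isomorphism $\varphi:\Gamma\to\Z^s$, the address map, and it stays at bounded distance on $\Lambda-\Lambda$ from a linear map $\ell:\R^d\to\R^s$. The \emph{address system} is the flow $(w,t)\mapsto w+\ell(t)$ on $\T^s$. By \cite[Theorem A]{AC20}, a repetitive Meyer set is an inter-model set with internal space $\R^n$ for some $n\ge1$ if and only if $s>d$ and the address system is a factor of the hull $\Omega_\Lambda$ by a map with a one-point fiber.

Let $\pi_\me$ be the map from $\Omega_\Lambda$ to its maximal equicontinuous factor. We say that $\Lambda$ is \emph{almost automorphic} if $\pi_\me$ has a one-point fiber. We say that $\Lambda$ satisfies the \emph{fiber condition} if for every $x\in\R^d$ there is a repetitive $y\in\Omega_\Lambda$ with $\pi_\me(y)=\pi_\me(\Lambda)$ that contains $x$ if and only if $\Lambda$ does. Repetitive sets satisfy it trivially.

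The next objects are defined for every Delone set. For an integer $N\ge1$ put
\begin{align*}
D_N&=\{\gamma\in\Gamma\mid m\gamma\in\Lambda-\Lambda\text{ for some integer }m\ge N\},\\
\partial_N\Lambda&=\{x\in\Lambda+\Gamma\mid x+D_N\text{ meets both }\Lambda\text{ and its complement}\}.
\end{align*}
Both sequences decrease. A point of $\Lambda+\Gamma$ is \emph{stable} if it lies outside some $\partial_N\Lambda$. Our main result is the following.

\begin{theoalph}\label{t:A}
For a Delone set $\Lambda$ in $\R^d$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Lambda$ is a Euclidean generalized inter-model set.
\item[(ii)] $\Gamma$ is finitely generated, every $D_N$ generates $\Gamma$, and for every $R>0$ some $\partial_N\Lambda$ misses a ball of radius $R$.
\item[(iii)] $\Lambda$ is a Meyer set, and its address system is a factor of $\Omega_\Lambda$ by a map with a one-point fiber.
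\end{itemize}
If they hold, the internal space has dimension $\rank\Gamma-d$, the address system is the maximal equicontinuous factor, and:
\begin{itemize}
\item[(a)] $\Lambda$ is a Euclidean inter-model set if and only if it satisfies the fiber condition, if and only if for all $x\in\Lambda+\Gamma$ and all $N$ the set $x+D_N$ contains a stable point that belongs to $\Lambda$ exactly when $x$ does.
\item[(b)] $\Lambda$ is non-singular if and only if every point of $\Lambda+\Gamma$ is stable.
\item[(c)] $\Lambda$ is regular if and only if the upper density of $\partial_N\Lambda$ tends to $0$, if and only if almost every fiber of $\pi_\me$ is a point.
\end{itemize}
\end{theoalph}

For repetitive Meyer sets, the equivalence of (i) and (iii) together with (a) is the theorem of \cite{AC20}. Condition (ii) involves no hull and no auxiliary space, and the Meyer property is one of its consequences. In Schlottmann's setting it takes a short form (Remark~\ref{r:short}): \emph{a Delone set is a non-singular Euclidean model set if and only if $\Gamma$ is finitely generated, every $D_N$ generates $\Gamma$, and all points of $\Lambda+\Gamma$ are stable.}

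The fiber condition cannot be omitted from (a), see Sect.~\ref{ss:easy}. Nor can the Meyer property be omitted from (iii), even if the address system still makes sense.

\begin{prop}\label{p:example}
There is a repetitive Delone set $\Lambda\subseteq\R$ with $\Gamma\cong\Z^2$ that is not a Meyer set, such that $\varphi(x)=\ell(x)+O(|x|^{1/2})$ on $\Lambda-\Lambda$ for a linear map $\ell$, and the flow defined by $\ell$ on $\T^2$ is a factor of $\Omega_\Lambda$ by a map with a one-point fiber.
\end{prop}

We turn to arbitrary internal spaces. Let $E\subseteq\R^d$ be the group of continuous eigenvalues of $\Omega_\Lambda$, with the discrete topology. For a Meyer set let $E_\Ad=\ell^T(\Z^s)$ and $r=\rank E_\Ad$, so that $d\le r\le s$.

\begin{theoalph}\label{t:B}
A Delone set $\Lambda$ is an inter-model set if and only if it is an almost automorphic Meyer set satisfying the fiber condition. In this case $E_\Ad\subseteq E$, and $\Lambda$ is an inter-model set with internal space
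$$H_\Lambda=\R^{r-d}\times\Z^{s-r}\times\widehat{E/E_\Ad}.$$
If $\Lambda$ is an inter-model set with internal space $H$, then $H_\Lambda$ is isomorphic to the quotient of an open subgroup of $H$ by a compact subgroup.
\end{theoalph}

Consider any class of groups that is closed under isomorphisms, open subgroups and quotients by compact subgroups. By Theorem~\ref{t:B}, an inter-model set admits an internal space in this class if and only if $H_\Lambda$ belongs to it. For instance:
\begin{center}
\begin{tabular}{l|l}
internal space & criterion\\ \hline
Euclidean & $r=s$ and $E=E_\Ad$\\
Euclidean times finite & $r=s$ and $E/E_\Ad$ is finite\\
connected & $r=s$ and $E/E_\Ad$ is torsion-free\\
Lie group & $E$ is finitely generated\\
compact & $s=d$\\
totally disconnected & $\rank E=d$
\end{tabular}
\end{center}

Being Euclidean is not invariant under topological conjugacy (Sect.~\ref{ss:easy}). Hence a purely dynamical criterion can only hold up to conjugacy, and the next theorem provides it.

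\begin{theoalph}\label{t:C}
Let $\Lambda$ be a Delone set with finite local complexity.
\begin{enumerate}
\item $\Omega_\Lambda$ is topologically conjugate to the hull of a Euclidean generalized inter-model set if and only if $\Lambda$ is almost automorphic and $E$ is finitely generated.
\item $\Lambda$ is mutually locally derivable with a Euclidean generalized inter-model set if and only if $\Lambda$ is an almost automorphic Meyer set and $E_\Ad$ has finite index in $E$.
\end{enumerate}
In both cases the internal space has dimension $\rank E-d$, and the new set is regular if and only if almost every fiber of $\pi_\me$ is a point. If $\Lambda$ is repetitive, the word ``generalized'' can be deleted.
\end{theoalph}

\subsection{Strategy of the proofs}
We first show that a single stable point in $\Lambda$ forces the Meyer property. For a Meyer set, a pigeonhole argument identifies $D_N$, up to constants, with the ball of radius $1/N$ for the map $\varphi-\ell$. Then $\partial_N\Lambda$ corresponds to a neighborhood of the boundary of the window, which gives the arithmetic part of Theorem~\ref{t:A}. The dynamical part rests on the Window Lemma, which relates windows to factor maps without assuming minimality. For Theorem~\ref{t:B} we enlarge the internal space of Lagarias by the maximal equicontinuous factor and identify the result by duality. For Theorem~\ref{t:C} we choose an internal direction in the torus $\widehat E$, slide a small transversal onto it, and encode patches by pairs of nearby points.

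\subsection{Notes and references}
The address system is from \cite{AC20} and the map $\varphi-\ell$ from \cite{La99}. For repetitive sets, the first sentence of Theorem~\ref{t:B} and the existence of an optimal CPS are due to Aujogue \cite{Au16a,Au16b}; we add the non-repetitive case and the computation of the group. The Window Lemma adapts the torus parametrization of \cite{Sch00,BLM07}, in the graph form of \cite{KR18}, and the description of windows through fibers in \cite{Au16a,AC20}. Enlarging a CPS by a compact group is a device used in \cite{LLRSS20,LRS24}. Sets lying between two projection sets are studied in \cite{RS}. Klick and Strungaru \cite{KlSt21} used arithmetic progressions to recognize the Meyer sets that are \emph{contained} in a Euclidean model set.

Conjugacy to a repetitive model set with unrestricted internal space was characterized in \cite{KS14,ABKL15}. The sliding in the proof of Theorem~\ref{t:C} is modeled on the shape conjugacies of Kellendonk and Sadun, and Proposition~\ref{p:example} adjusts the tile lengths in an example of theirs \cite{KS14,KS17}. We do not decide which non-minimal hulls are conjugate to hulls of inter-model sets in the strict sense.

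\subsection{Organization}
Sect.~\ref{s:prelim} collects background and Sect.~\ref{s:roots} studies the sets $D_N$. Theorems \ref{t:A}, \ref{t:B} and \ref{t:C} are proved in Sects.~\ref{s:A}, \ref{s:B} and \ref{s:C}. They use the Window Lemma, which is stated in Sect.~\ref{s:A} and proved in Sect.~\ref{s:WL}. The examples are in Sect.~\ref{s:ex}.

\section{Preliminaries.}\label{s:prelim}

\subsection{Delone sets and Meyer sets}
A \emph{Delone set} is a uniformly discrete and relatively dense subset $\Lambda$ of $\R^d$. It has \emph{finite local complexity} if $\Lambda-\Lambda$ is locally finite, and it is a \emph{Meyer set} if $\Lambda-\Lambda$ is uniformly discrete. Densities are taken along balls centered at $0$. All our statements are invariant under translation, so in the proofs we assume that $0\in\Lambda$, and thus $\Lambda\subseteq\Gamma$.

\begin{theo}[Lagarias \cite{La96,La99}]\label{t:lag}
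For a Delone set $\Lambda$ the following are equivalent: $\Lambda$ is a Meyer set; $\Lambda-\Lambda\subseteq\Lambda+F$ for a finite set $F$; there are an isomorphism $\varphi:\Gamma\to\Z^s$ and a linear map $\ell$ such that $\varphi-\ell$ is bounded on $\Lambda-\Lambda$.
\end{theo}

Given $\varphi$, the map $\ell$ is unique, since a linear map bounded on a relatively dense set is zero. Also, a Delone set $\Lambda$ contained in $P+F$, with $P$ a Meyer set and $F$ finite, is a Meyer set. Indeed, $(\Lambda-\Lambda)-(\Lambda-\Lambda)$ lies in $P+F'$ for a finite set $F'$, so $0$ is isolated in it.

\subsection{Dynamical systems}
Let $\Lambda$ have finite local complexity. Its \emph{hull} $\Omega=\Omega_\Lambda$ is the closure of its translates, two sets being close if they agree on a large ball after a small translation. It is compact and metrizable, and $t\in\R^d$ acts by $y\mapsto y-t$. An element is repetitive if and only if it lies in a minimal subset. The transversal $\Xi=\{y\in\Omega\mid 0\in y\}$ is the closure of $\{\Lambda-x\mid x\in\Lambda\}$. The definition of the topology gives:
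\begin{itemize}
\item[(L)] If $y_i\to y$ and all $y_i$ lie in one locally finite set, then for each $x$ we eventually have $x\in y_i\Leftrightarrow x\in y$.
\end{itemize}
Two sets are \emph{mutually locally derivable} if the patch of each one on any unit ball is determined, in a translation invariant way, by the patch of the other on a concentric ball of fixed radius. Their hulls are then conjugate.

A vector $k$ lies in $E$ if there is a continuous $f:\Omega\to\mathbb S^1$ with $f(y-t)=e^{2\pi i k\cdot t}f(y)$. A \emph{minimal rotation} is a compact Abelian group $\K$ on which $\R^d$ acts through a continuous morphism $\iota:\R^d\to\K$ with dense image. Its group of eigenvalues is $\widehat\K$, and this subgroup of $\R^d$ determines it up to conjugacy. The maximal equicontinuous factor of $\Omega$ is the minimal rotation $\widehat E$. Adding a constant to a factor map onto $\K$ gives another factor map.

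\begin{lemm}\label{l:aa}
Let $\pi:\Omega\to\K$ be a factor map onto a minimal rotation, with a one-point fiber $\{y_0\}$. Then the orbit closure $M$ of $y_0$ is the only minimal subset of $\Omega$, and $\pi(M)=\K$. The systems $\Omega$, $M$ and $\K$ have the same eigenvalues. In particular, $\pi$ is the maximal equicontinuous factor map.
\end{lemm}

\begin{proof}
Every non-empty closed invariant set maps onto $\K$, so it contains $y_0$. Let $f$ be a continuous eigenfunction on $\Omega$ or on $M$, and let $y,y'$ be points of its domain with $\pi(y)=\pi(y')$. Choose $t_i$ with $\pi(y-t_i)\to\pi(y_0)$. Then $y-t_i$ and $y'-t_i$ tend to $y_0$, so $|f(y)-f(y')|=|f(y-t_i)-f(y'-t_i)|\to0$. Hence $f$ descends to $\K$.
\end{proof}

\subsection{Cut and project schemes}\label{ss:cps}
In a CPS $(H,\Sigma,\star)$ the group $H$ is $\sigma$-compact, $\Sigma$ is countable, and the graph $\mathcal G$ of $\star$ is discrete and cocompact. The set $\cw(V)$ is uniformly discrete if $V$ is relatively compact, and relatively dense if $V^\circ\ne\emptyset$. If $H=\R^n$, there is $\delta>0$ such that for every bounded $V$,
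\begin{equation}\label{e:dens}
\delta\vol(V^\circ)\le\ldens\cw(V)\le\udens\cw(V)\le\delta\vol(\ov V),
\end{equation}
see \cite{Sch98,HR15}.

The group $\K_H=(\R^d\times H)/\mathcal G$ is a minimal rotation for $\iota(t)=[(t,0)]$. Its group of eigenvalues $E_H$ consists of the $k$ for which some character $\chi$ of $H$ satisfies $\chi(x^\star)=e^{2\pi ik\cdot x}$ for all $x\in\Sigma$. Define $j:H\to\K_H$ by $j(h)=[(0,-h)]$. Then
\begin{equation}\label{e:j}
\iota(x)=j(h)\quad\Longleftrightarrow\quad x\in\Sigma\text{ and }x^\star=h,
\end{equation}
so $j$ is injective. Since the quotient map is a local homeomorphism, we also have:
\begin{itemize}
\item[(C)] If $\iota(t_i)\to j(h)$, then $t_i=\sigma_i+\varepsilon_i$ with $\sigma_i\in\Sigma$, $\sigma_i^\star\to h$ and $\varepsilon_i\to0$.
\end{itemize}
Limits are taken along nets when $H$ is not metrizable. A subset of $H$ is \emph{irredundant} if no non-zero translation preserves it. Non-empty compact subsets of $\R^n$ are irredundant.

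Since $0\in\Lambda$, in \eqref{e:sandwich} we have $t\in\Sigma$, and after translating $U$ and $W$ we may take $t=0$. Conversely, suppose that $\Lambda\subseteq\Sigma$ and that $\Lambda^\star$ is relatively compact. Define the \emph{canonical sets}
$$W=\ov{\Lambda^\star},\qquad W'=\ov{(\Sigma\setminus\Lambda)^\star},\qquad S=W\cap W',\qquad U=H\setminus W'.$$
We have $W\cup W'=H$, $U=W\setminus S$ and $\cw(U)\subseteq\Lambda\subseteq\cw(W)$. If $U_1$ is open, $W_1$ is closed and $\cw(U_1)\subseteq\Lambda\subseteq\cw(W_1)$, then $U_1\subseteq U$ and $W\subseteq W_1$. Therefore:
\begin{itemize}
\item $\Lambda$ is a generalized inter-model set for this CPS if and only if $U\ne\emptyset$ and $S$ is nowhere dense. It is then regular if and only if $S$ is null.
\item $\Lambda$ is an inter-model set for this CPS if and only if $W=\ov U$ and $U=W^\circ$.
\end{itemize}
For the second item, if $W_1=\ov{U_1}$ and $U_1=W_1^\circ$, then $W_1=\ov{U_1}\subseteq W\subseteq W_1$ and $U_1\subseteq U\subseteq W^\circ=U_1$.

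\subsection{The Lagarias scheme}
Let $\Lambda$ be a Meyer set and let $p:\R^s\to\R^d$ be the linear map with $p\circ\varphi=\mathrm{id}$. Then $p\circ\ell-\mathrm{id}$ is bounded on $\Lambda$, so it vanishes. Put $n=s-d$ and
$$\gamma^*=\varphi(\gamma)-\ell(\gamma)\in\ker p\cong\R^n\qquad(\gamma\in\Gamma).$$
The isomorphism $(t,h)\mapsto\ell(t)+h$ sends the graph of $*$ onto $\Z^s$. Thus the graph is a lattice, $\Gamma^*$ spans $\R^n$, and the quotient by the graph is the address system. This system is minimal if and only if $\Gamma^*$ is dense. In that case $(\R^n,\Gamma,*)$ is a CPS, called the \emph{Lagarias CPS}.

Note that $k\in E_\Ad$ if and only if there is a morphism $m:\Gamma\to\Z$ such that $m(\gamma)-k\cdot\gamma$ is bounded on $\Lambda-\Lambda$. We use the following result.

\begin{prop}[{\cite[Proposition 1.1]{AC20}}]\label{p:AC}
If $\Lambda$ is a repetitive Meyer set, there is a continuous equivariant map from $\Omega_\Lambda$ to the address system. In particular $E_\Ad\subseteq E$.
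\end{prop}

\section{Roots of differences.}\label{s:roots}
In this section we translate the conditions on $D_N$ and $\partial_N\Lambda$ into conditions on the Lagarias CPS.

\begin{lemm}\label{l:meyer}
Let $\Lambda$ be a Delone set with $\Gamma$ finitely generated. If some point of $\Lambda$ is stable, then $\Lambda$ is a Meyer set.
\end{lemm}

\begin{proof}
We may assume that the stable point is $0$. Since $0\in D_N$, we have $D_N\subseteq\Lambda$ for some $N$. Put $P=\Lambda\cap N\Gamma$. Then
$$P-P\subseteq(\Lambda-\Lambda)\cap N\Gamma\subseteq ND_N\subseteq N\Lambda,$$
so $P-P$ is uniformly discrete. Since $\Gamma/N^2\Gamma$ is finite, there is a finite set $F\subseteq\Lambda$ such that every $x\in\Lambda$ can be written as $x=f+N^2\gamma$ with $f\in F$ and $\gamma\in\Gamma$. Here $N(N\gamma)\in\Lambda-\Lambda$, so $N\gamma\in D_N\cap N\Gamma\subseteq P$. Hence $\Lambda\subseteq NP+F$. It follows that $P$ is relatively dense. So $NP$ is a Meyer set, and so is $\Lambda$.
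\end{proof}

\begin{lemm}\label{l:roots}
Let $\Lambda$ be a Meyer set. There are $c,C>0$ such that for every $N$,
$$\{\gamma\in\Gamma\mid|\gamma^*|\le c/N\}\subseteq D_N\subseteq\{\gamma\in\Gamma\mid|\gamma^*|\le C/N\}.$$
Moreover, $\Gamma^*$ is dense in $\R^n$ if and only if every $D_N$ generates $\Gamma$.
\end{lemm}

\begin{proof}
Let $C>0$ bound $|\gamma^*|$ on $\Lambda-\Lambda$. This gives the second inclusion. The set $Q=\{\gamma\in\Gamma\mid|\gamma^*|\le C+1\}$ is uniformly discrete, so there is an integer $q\ge1$ with $(q+1)\,\ldens\Lambda>\udens Q$. If $|\gamma^*|\le1/(qN)$, the sets $\Lambda+iN\gamma$, $0\le i\le q$, lie in $Q$. They all have the lower density of $\Lambda$, so two of them meet. Thus $iN\gamma\in\Lambda-\Lambda$ for some $i\ge1$, and the first inclusion holds with $c=1/q$.

Suppose that $\Gamma^*$ is dense. The closure of $\langle D_N\rangle^*$ is a subgroup containing a ball, so it is $\R^n$. Hence every $\gamma\in\Gamma$ differs from an element of $\langle D_N\rangle$ by some $\gamma_1$ with $|\gamma_1^*|\le c/N$, and $\gamma_1\in D_N$. Conversely, the identity component of the closed group $\ov{\Gamma^*}$ is a linear subspace that is open in $\ov{\Gamma^*}$. It contains $D_N^*$ for large $N$. If $D_N$ generates $\Gamma$, this subspace contains $\Gamma^*$, so it is $\R^n$.
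\end{proof}

\begin{lemm}\label{l:boundary}
Let $\Lambda$ be a Meyer set with $\Gamma^*$ dense, and let $W,W',S,U$ be its canonical sets in the Lagarias CPS.
\begin{enumerate}
\item A point $x\in\Gamma$ is stable if and only if $x^*\notin S$.
\item $\udens\partial_N\Lambda\to\delta\vol(S)$ as $N\to\infty$.
\item $S$ is nowhere dense if and only if for every $R$ some $\partial_N\Lambda$ misses a ball of radius $R$.
\end{enumerate}
\end{lemm}

\begin{proof}
We claim that
\begin{equation}\label{e:boundary}
\cw\big(S+B(0,c/N)\big)\subseteq\partial_N\Lambda\subseteq\cw\big(S+\ov{B(0,C/N)}\big).
\end{equation}
If the open ball $B(x^*,c/N)$ meets $S$, it contains points $x_1^*$ and $x_2^*$ with $x_1\in\Lambda$ and $x_2\in\Gamma\setminus\Lambda$. By Lemma~\ref{l:roots} both $x_1$ and $x_2$ lie in $x+D_N$. Conversely, if $x\in\partial_N\Lambda$, the ball $\ov{B(x^*,C/N)}$ meets both $W$ and $W'$. It is connected and covered by these closed sets, so it meets $S$. This proves \eqref{e:boundary}, which gives (1) and, with \eqref{e:dens}, also (2).

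If $S^\circ\ne\emptyset$, every $\partial_N\Lambda$ contains the relatively dense set $\cw(S)$. Suppose now that $S$ is nowhere dense and fix $R$. The set
$$F=\{x\in\Gamma\mid|x|\le R,\ \dist(x^*,S)\le C+1\}$$
is finite, so there is $\gamma\in\Gamma$ with $|\gamma^*|<1$ and $\gamma^*\notin S-F^*$. For large $N$ we have $\dist(\gamma^*+x^*,S)>C/N$ for all $x\in F$. For the other $x\in\Gamma$ with $|x|\le R$ this distance exceeds $C$. By \eqref{e:boundary}, $\partial_N\Lambda$ misses $B(\gamma,R)$.
\end{proof}

\section{Proof of Theorem \ref{t:A}.}\label{s:A}
The link between windows and dynamics is the following statement, proved in Sect.~\ref{s:WL}.

\begin{wl}
Let $(H,\Sigma,\star)$ be a CPS and let $\Lambda$ be a Delone set with $0\in\Lambda\subseteq\Sigma$ and $\Lambda^\star$ relatively compact. Let $W,W',S,U$ be its canonical sets.
\begin{enumerate}
\item If $U\neq\emptyset$, $S$ is nowhere dense and $\ov U$ is irredundant, then there is a factor map $\Omega\to\K_H$ with a one-point fiber.
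\item Let $\pi:\Omega\to\K_H$ be a factor map with a one-point fiber, normalized by $\pi(\Lambda)=0$. Then $U\ne\emptyset$, $S$ is nowhere dense and $\pi(\Xi)=j(W)$. The points with more than one preimage form the set $j(S)+\iota(\R^d)$. The fiber condition holds if and only if $W=\ov U$ and $U=W^\circ$.
\end{enumerate}
\end{wl}

\subsection{Reduction of the scheme}

\begin{lemm}\label{l:reduction}
Suppose that $0\in\Lambda$ and $\cw(U)\subseteq\Lambda\subseteq\cw(W)$ in a CPS $(H,\Sigma,\star)$, with $U$ open and non-empty and $W$ compact. Then $\Lambda$ is a Meyer set, $H_1=\ov{\Gamma^\star}$ is an open subgroup containing $\ov U$, and $\cw(H_1)=\Gamma$. If $H=\R^n$, the CPS is the Lagarias CPS, up to a linear isomorphism of the internal space.
\end{lemm}

\begin{proof}
The set $\Lambda-\Lambda\subseteq\cw(W-W)$ is uniformly discrete. The closure of $\Lambda^\star$ contains $U$, so $H_1$ contains $\ov U$ and is open. If $\sigma\in\cw(H_1)$, the open subset $\sigma^\star-U$ of $H_1$ contains $\gamma^\star$ for some $\gamma\in\Gamma$. Then $\sigma-\gamma\in\cw(U)\subseteq\Gamma$, so $\sigma\in\Gamma$.

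If $H=\R^n$, then $H_1=H$ and $\Sigma=\Gamma$. There is a linear isomorphism $T:\R^d\times\R^n\to\R^s$ with $T(\gamma,\gamma^\star)=\varphi(\gamma)$. Since $\star$ is bounded on $\Lambda-\Lambda$, we get $\ell=T(\cdot,0)$ and $\gamma^*=T(0,\gamma^\star)$.
\end{proof}

\subsection{Equivalence of the three conditions}
Each of (i), (ii) and (iii) implies that $\Lambda$ is a Meyer set with $\Gamma^*$ dense. For (i) this is Lemma~\ref{l:reduction}. Under (ii), a large ball missed by $\partial_N\Lambda$ contains a point of $\Lambda$, which is stable, so Lemmas~\ref{l:meyer} and \ref{l:roots} apply. Under (iii), the address system has a dense orbit because $\Omega$ has one, so it is minimal.

Let $W,W',S,U$ be the canonical sets in the Lagarias CPS. By Lemma~\ref{l:reduction} and Sect.~\ref{ss:cps}, condition (i) holds if and only if $U\ne\emptyset$ and $S$ is nowhere dense. This is equivalent to (iii) by the Window Lemma. It is equivalent to (ii) by Lemmas~\ref{l:roots} and \ref{l:boundary}, because a stable point $x\in\Lambda$ has $x^*\in U$. The dimension of the internal space is given by Lemma~\ref{l:reduction}, and the maximal equicontinuous factor by Lemma~\ref{l:aa}.

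\subsection{Parts (a), (b) and (c)}
The set $\Lambda$ is a Euclidean inter-model set if and only if $W=\ov U$ and $U=W^\circ$. By the Window Lemma this is the fiber condition. The two equalities can be rewritten as
\begin{equation}\label{e:closures}
\Lambda^*\subseteq\ov U\qquad\text{and}\qquad(\Gamma\setminus\Lambda)^*\subseteq\ov{\R^n\setminus W}.
\end{equation}
By Lemma~\ref{l:boundary}(1), the stable points in $\Lambda$ form $\cw(U)$, and those outside $\Lambda$ form $\cw(\R^n\setminus W)$. By Lemma~\ref{l:roots} and the density of $\Gamma^*$, condition \eqref{e:closures} is therefore the last condition in (a).

All points are stable if and only if $\cw(S)=\emptyset$, and then \eqref{e:closures} holds. This gives (b).

Finally, $\Lambda$ is regular if and only if $\vol(S)=0$. The set $j(S)+\iota(\R^d)$ is the image of $\R^d\times(-S)$ under a covering map, so it is null exactly when $S$ is null. Now (c) follows from Lemma~\ref{l:boundary}(2) and the Window Lemma. \qed

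\begin{rema}\label{r:short}
Suppose that $\Gamma$ is finitely generated and that every $D_N$ generates it. Then each of the arithmetic conditions in (a), (b) and (c) implies the rest of (ii). For (a) and (b), $\Lambda$ has a stable point, so Lemmas~\ref{l:meyer}, \ref{l:roots} and \ref{l:boundary} apply. The images of the stable points are dense and avoid $S$, so $S$ is nowhere dense. For (c), a set meeting every ball of radius $R$ has density bounded below in terms of $R$.
\end{rema}

\section{Proof of Theorem \ref{t:B}.}\label{s:B}

\subsection{The structure of the internal space}

\begin{lemm}\label{l:structure}
Let $\Lambda$ be a Meyer set and let $(H,\Gamma,\star)$ be a CPS with $\Lambda^\star$ relatively compact. Then $E_\Ad\subseteq E_H$ and $H\cong\R^{r-d}\times\Z^{s-r}\times\widehat{E_H/E_\Ad}$.
\end{lemm}

\begin{proof}
The group $H$ has a dense finitely generated subgroup, so it is compactly generated. By the structure theorem \cite[Theorem 9.8]{HeRo}, $H\cong\R^a\times\Z^b\times K$ with $K$ compact. Let $\gamma^\diamond$ be the image of $\gamma^\star$ in $H/K=\R^a\times\Z^b\subseteq\R^{a+b}$. As $K$ is compact, $(H/K,\Gamma,\diamond)$ is a CPS. The graph of $\diamond$ is a lattice in $\R^{d+a+b}$, so $s=d+a+b$.

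It follows that every morphism $m:\Gamma\to\Z$ can be written as $m(\gamma)=k\cdot\gamma-u\cdot\gamma^\diamond$ with $k\in\R^d$ and $u\in\R^{a+b}$. Since $\diamond$ is bounded on $\Lambda-\Lambda$, the vector $k$ is the linear approximation of $m$. Thus $k\in E_\Ad$ if and only if there is $u$ with $k\cdot\gamma-u\cdot\gamma^\diamond\in\Z$ for all $\gamma$. The characters of $H/K$ are the maps $h\mapsto e^{2\pi iu\cdot h}$, so this says that $E_\Ad=E_{H/K}$.

Now $\K_{H/K}$ is a compact connected Abelian Lie group of dimension $d+a$. Hence $r=d+a$ and $b=s-r$. The kernel of $\K_H\to\K_{H/K}$ is $j(K)\cong K$, and by duality $\widehat K\cong E_H/E_\Ad$.
\end{proof}

\subsection{Necessary condition}
Let $\Lambda$ be an inter-model set with internal space $H$ and window $W=\ov U$. By Lemma~\ref{l:reduction}, $\Lambda$ is a Meyer set and $W$ lies in the open subgroup $H_1$. The triple $(H_1,\Gamma,\star)$ is a CPS, because the quotient of $\R^d\times H_1$ by the graph is an open, hence compact, subgroup of $\K_H$. The group $P=\{h\mid W+h=W\}$ is compact, lies in $H_1$ and preserves $W^\circ$. So $\Lambda$ is an inter-model set with internal space $H_2=H_1/P$ and irredundant window $W/P$.

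By part (1) of the Window Lemma and Lemma~\ref{l:aa}, $\Lambda$ is almost automorphic and $E=E_{H_2}$. By part (2), the fiber condition holds. Lemma~\ref{l:structure} gives $E_\Ad\subseteq E$ and $H_2\cong H_\Lambda$.

\subsection{Sufficient condition}

\begin{lemm}\label{l:existence}
Let $\Lambda$ be an almost automorphic Meyer set. Then $E_\Ad\subseteq E$, and there is a CPS $(H,\Gamma,\star)$ with $\Lambda^\star$ relatively compact and $E_H=E$.
\end{lemm}

\begin{proof}
Let $y_0$ and $M$ be as in Lemma~\ref{l:aa}. The set $y_0$ is repetitive and $y_0-y_0\subseteq\Lambda-\Lambda$. Restricting morphisms to $\langle y_0-y_0\rangle$ shows that $E_\Ad(\Lambda)\subseteq E_\Ad(y_0)$. By Proposition~\ref{p:AC} the latter group consists of eigenvalues of $M$, which lie in $E$ by Lemma~\ref{l:aa}.

Let $\iota:\R^d\to\widehat E$ be the canonical morphism. Put $\gamma^\star=(\gamma^*,\iota(\gamma))$ and let $H$ be the closure of $\Gamma^\star$ in $\R^n\times\widehat E$. Since $\widehat E$ is compact and the graph of $*$ is a lattice, the graph of $\star$ is a lattice in $\R^d\times\R^n\times\widehat E$. It is therefore a lattice in the closed subgroup $\R^d\times H$. Clearly $\Lambda^\star$ is relatively compact.

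Characters of $H$ extend to $\R^n\times\widehat E$. So $k\in E_H$ if and only if there are $u\in\R^n$ and $k'\in E$ such that $(k-k')\cdot\gamma-u\cdot\gamma^*\in\Z$ for all $\gamma\in\Gamma$. As in Lemma~\ref{l:structure}, such a $u$ exists if and only if $k-k'\in E_\Ad$. Hence $E_H=E+E_\Ad=E$.
\end{proof}

Let $\Lambda$ be an almost automorphic Meyer set satisfying the fiber condition, and take the CPS of Lemma~\ref{l:existence}. Then $\K_H$ is the maximal equicontinuous factor of $\Omega$. By part (2) of the Window Lemma, $\Lambda$ is an inter-model set for this CPS, and $H\cong H_\Lambda$ by Lemma~\ref{l:structure}. \qed

\section{Proof of Theorem \ref{t:C}.}\label{s:C}
The last two sentences of the theorem follow from Theorem~\ref{t:A} applied to the new set. We prove (1) and (2).

\subsection{Necessary conditions}
Almost automorphy and the group $E$ are conjugacy invariants, so in (1) necessity follows from Theorem~\ref{t:A}.

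Let $\Lambda$ be mutually locally derivable with a Euclidean generalized inter-model set $\Lambda'$. Then $\Lambda$ is almost automorphic and $E=E_\Ad(\Lambda')$ by Theorem~\ref{t:A}. By local derivability and finite local complexity, $\Lambda\subseteq\Lambda'+F$ with $F$ finite. So $\Lambda$ is a Meyer set, and $E_\Ad(\Lambda)\subseteq E$ by Lemma~\ref{l:existence}.

Let $k\in E$ approximate the morphism $m:\langle\Lambda'-\Lambda'\rangle\to\Z$. For some integer $q\ge1$, the morphism $qm$ extends to an integer valued morphism on the finitely generated group $\langle\Lambda'-\Lambda'+F-F\rangle$. The extension is at bounded distance from $\gamma\mapsto qk\cdot\gamma$ on $\Lambda-\Lambda$, so $qk\in E_\Ad(\Lambda)$. Thus $E/E_\Ad(\Lambda)$ is a finitely generated torsion group, and it is finite.

\subsection{Recoding the hull}

\begin{lemm}\label{l:coding}
Let $\Lambda$ have finite local complexity and let $(H,\Sigma,\star)$ be a CPS with $H=\R^n$. Let $\pi:\Omega\to\K_H$ be a factor map with $\pi^{-1}(0)=\{y_0\}$ and $y_0\in\Xi$. Then $\Omega$ is conjugate to the hull of a generalized inter-model set $\Lambda'$ of this CPS. If $\pi$ maps a neighborhood of $y_0$ in $\Xi$ into the image under $j$ of a compact set, $\Lambda'$ can be chosen mutually locally derivable with $\Lambda$.
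\end{lemm}

\begin{proof}
If $n=0$, then $\K_H$ is a single orbit and $\pi$ is injective. So $\Sigma$ is the lattice of periods of $\Lambda$, and we take $\Lambda'=\Sigma$. Assume that $n\ge1$. Then $\Sigma$ has rank greater than $d$, so it is not discrete.

\emph{Definition of the map.} Choose $\rho>0$ such that distinct points of $\Lambda$ are more than $10\rho$ apart. Lifting $\pi$ near $y_0$ gives a clopen neighborhood $Y$ of $y_0$ in $\Xi$ and continuous maps $a:Y\to B(0,\rho)$ and $b:Y\to H$ with
$$\pi(y-a(y))=j(b(y))\qquad(y\in Y).$$
Under the additional hypothesis we can take $a=0$ and $b=j^{-1}\circ\pi$.

For $y\in\Omega$ put $y_Y=\{x\in y\mid y-x\in Y\}$. By Lemma~\ref{l:aa} every orbit closure contains $y_0$. By compactness there is $R$ such that every $y_Y$ meets every ball of radius $R$. Partition $Y$ into clopen sets $Y_1,\dots,Y_q$ according to the patch in $\ov{B(0,3R)}$. Choose non-zero $\sigma_1,\dots,\sigma_q\in\Sigma\cap B(0,\rho)$ with $\sigma_i\ne\pm\sigma_l$ for $i\ne l$. Define
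$$\Phi(y)=\bigcup_{i=1}^q\ \bigcup_{x:\ y-x\in Y_i}\{x+a(y-x),\ x+a(y-x)+\sigma_i\}.$$
This set is relatively dense, and $\Phi$ commutes with translations.

\emph{Continuity.} The set $V=b(Y)+\{0,\sigma_1^\star,\dots,\sigma_q^\star\}$ is compact, and $\pi(y-z)\in j(V)$ for every $z\in\Phi(y)$. By \eqref{e:j},
\begin{equation}\label{e:diff}
\Phi(y)-\Phi(y)\subseteq\cw(V-V).
\end{equation}
If $y_l\to y$, the points of $\Phi(y_l)$ converge locally to those of $\Phi(y)$, because $a$ is continuous and the $Y_i$ are clopen. By \eqref{e:diff} their differences are eventually constant. Hence $\Phi(y_l)\to\Phi(y)$.

\emph{Injectivity.} The two points of a pair are less than $\rho$ apart, while distinct pairs are more than $6\rho$ apart. So $\Phi(y)$ determines its pairs, and each pair determines $i$ and $x+a(y-x)$. Suppose that $\Phi(y)=\Phi(y')$. We get a bijection $x\mapsto x'$ from $y_Y$ to $y'_Y$ such that $y-x$ and $y'-x'$ agree on $\ov{B(0,3R)}$ and
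\begin{equation}\label{e:match}
x+a(y-x)=x'+a(y'-x').
\end{equation}
In particular $|x-x'|<2\rho$. If $x_1,x_2\in y_Y$ and $|x_1-x_2|\le3R$, then $x_1'+x_2-x_1$ belongs to $y'$ and is within $4\rho$ of $x_2'$, so it equals $x_2'$. Any two points of $y_Y$ are joined by a chain of such steps. Hence $x'-x$ is a constant $u$. The balls $B(x,3R)$, $x\in y_Y$, cover $\R^d$, so $y'=y+u$. Then $y'-x'=y-x$, and \eqref{e:match} gives $u=0$.

\emph{Conclusion.} The map $\Phi$ is a conjugacy from $\Omega$ onto the hull of $\Lambda'=\Phi(\Lambda)$. By \eqref{e:diff}, a translate of $\Lambda'$ containing $0$ lies in $\cw(V-V)$. Part (2) of the Window Lemma, applied to $\pi\circ\Phi^{-1}$, shows that $\Lambda'$ is a generalized inter-model set. If $a=0$, then $\Phi$ is given by a local rule, and each pair determines $x$ and the patch of $y$ on $\ov{B(x,3R)}$. So the inverse is also local.
\end{proof}

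\subsection{Sufficient conditions}
Let $\Lambda$ be almost automorphic, and choose $y_0\in\Xi$ alone in its fiber.

(1) If $E$ is finitely generated, then $\widehat E=\R^q/\Z^q$, and $\iota$ lifts to a linear map $\lambda:\R^d\to\R^q$. The kernel of $\lambda$ consists of periods of the Delone set $y_0$, so it is trivial. The linear complements of $\lambda(\R^d)$ form an affine space. Those containing a given non-zero integer vector form a proper affine subspace, possibly empty. So some complement $H$ satisfies $H\cap\Z^q=\{0\}$. Identify $\R^q$ with $\R^d\times H$. Then $\Z^q$ projects injectively to $\R^d$ and, by minimality, densely to $H$. This is a Euclidean CPS with $\K_H=\widehat E$, and Lemma~\ref{l:coding} applies to $\pi_\me-\pi_\me(y_0)$.

(2) Suppose that $\Lambda$ is a Meyer set and $E/E_\Ad$ is finite. Take the CPS of Lemma~\ref{l:existence} and the factor map $\pi:\Omega\to\K_H$ with $\pi(\Lambda)=0$. By Lemma~\ref{l:structure}, the identity component $H_0$ of $H$ is open and isomorphic to $\R^{r-d}$. The triple $(H_0,\cw(H_0),\star)$ is a CPS. The group $\K_{H_0}$ is an open subgroup of the connected group $\K_H$, so the two are equal. By the Window Lemma $\pi(\Xi)=j(W)$, so $\omega=j^{-1}\circ\pi:\Xi\to W$ is continuous. The set $\{y\in\Xi\mid\omega(y)-\omega(y_0)\in H_0\}$ is a clopen neighborhood of $y_0$. The map $\pi-\pi(y_0)$ sends it into the image under $j$ of a compact subset of $H_0$. Lemma~\ref{l:coding} concludes the proof. \qed

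\section{Proof of the Window Lemma.}\label{s:WL}
The set $\Lambda$ is a Meyer set, since $\Lambda-\Lambda\subseteq\cw(W-W)$.

\subsection{Construction of the factor map}
Let $Z$ be the closure of the set $\{(\Lambda-t,\iota(t))\mid t\in\R^d\}$ in $\Omega\times\K_H$. It is invariant and projects onto both factors. If $(y,j(h))\in Z$, then by (C) there are $\sigma_i\in\Sigma$ with $\Lambda-\sigma_i\to y$ and $\sigma_i^\star\to h$. We have $\cw(U-\sigma_i^\star)\subseteq\Lambda-\sigma_i\subseteq\cw(W-\sigma_i^\star)$, and these sets eventually lie in one locally finite set. By (L),
\begin{equation}\label{e:limit}
\cw(U-h)\subseteq y\subseteq\cw(W-h).
\end{equation}

We show that $Z$ is the graph of a map on $\Omega$. Let $(y,z),(y,z')\in Z$. By invariance we may assume that $0\in y$. Both pairs are then limits of pairs $(\Lambda-x,j(x^\star))$ with $x\in\Lambda$, so $z=j(h)$ and $z'=j(h')$ with $h,h'\in W$. By \eqref{e:limit} and the density of $\Sigma^\star$ we get $U-h\subseteq W-h'$. Since $S$ is nowhere dense, $W^\circ\subseteq\ov U$. Hence $\ov U-h\subseteq\ov U-h'$. By symmetry equality holds, and irredundancy gives $h=h'$.

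Thus $Z$ is the graph of a factor map. By Baire's theorem there is $h$ with $(h+\Sigma^\star)\cap S=\emptyset$, and by \eqref{e:limit} the fiber over $j(h)$ is a point. This proves (1).

\subsection{Recovering the windows}
Let $\pi$ be as in (2). For $x\in\Lambda$ we have $\pi(\Lambda-x)=j(x^\star)$, so $\pi(\Xi)=j(W)$. By \eqref{e:j},
\begin{equation}\label{e:support}
\pi(y)=j(h)\quad\Longrightarrow\quad y\subseteq\cw(W-h).
\end{equation}
Let $M$ be the minimal subset given by Lemma~\ref{l:aa}. For $X=\Omega$ or $X=M$ put
$$\widetilde X=\{(y,h)\in X\times H\mid\pi(y)=j(h)\}.$$
Let $A_X$ and $B_X$ be the projections to $H$ of the parts of $\widetilde X$ where $0\in y$ and where $0\notin y$, respectively. By \eqref{e:support} and (L), both parts are open and closed in $\widetilde X$. As $X$ is compact, $A_X$ and $B_X$ are closed. They cover $H$ because $\pi(X)=\K_H$.

Suppose that $(y_1,h_1)\in\widetilde X$ and that the orbit of $y_1$ is dense in $X$. By (C), the pairs $(y_1-\sigma,h_1+\sigma^\star)$, $\sigma\in\Sigma$, are dense in $\widetilde X$. Hence
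\begin{equation}\label{e:AB}
A_X=\ov{h_1+y_1^\star},\qquad B_X=\ov{h_1+(\Sigma\setminus y_1)^\star}.
\end{equation}
Taking $(y_1,h_1)=(\Lambda,0)$ gives $A_\Omega=W$ and $B_\Omega=W'$. So $h\in S$ if and only if two sets over $j(h)$ differ at the origin. Two distinct sets in one fiber can be translated so that exactly one of them contains $0$, and then they lie over $j(W)$. Therefore the points with more than one preimage form $j(S)+\iota(\R^d)$.

Choose $y_0\in\Xi$ alone in its fiber, and write $\pi(y_0)=j(h_0)$. The dense set $h_0+\Sigma^\star$ misses $S$, so $S$ is nowhere dense. Moreover,
$$h_0+y_0^\star\subseteq W\setminus S=U,\qquad h_0+(\Sigma\setminus y_0)^\star\subseteq W'\setminus S=H\setminus W.$$
In particular $U\ne\emptyset$.

\subsection{The fiber condition}
By the last inclusions and \eqref{e:AB} for $(y_0,h_0)$, we have $A_M\subseteq\ov U$ and $B_M\subseteq\ov{H\setminus W}$. Conversely, $U$ misses $B_M\subseteq W'$, so $U\subseteq A_M$. In the same way $H\setminus W\subseteq B_M$. Thus
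$$A_M=\ov U,\qquad B_M=\ov{H\setminus W}.$$
By Lemma~\ref{l:aa}, the repetitive sets in the fiber of $\Lambda$ form the non-empty set $M\cap\pi^{-1}(0)$. By \eqref{e:support} they lie in $\Sigma$, so the fiber condition holds at every $x\notin\Sigma$. For $x\in\Sigma$, one of them contains $x$ if and only if $x^\star\in A_M$, and one of them omits $x$ if and only if $x^\star\in B_M$. So the fiber condition says that $W\subseteq\ov U$ and $W'\subseteq\ov{H\setminus W}$. This means that $W=\ov U$ and $U=W^\circ$. \qed

\section{Examples.}\label{s:ex}
Let $\tau$ be the golden ratio and let $x\mapsto x'$ be the Galois conjugation of $\Z[\tau]$. We call $(\R,\Z[\tau],{}')$ the Fibonacci CPS.

\subsection{The criteria are distinct}\label{ss:easy}
Take a non-singular model set of the Fibonacci CPS whose window $W$ is an interval, and delete one point $x$. The canonical sets of the resulting set are $W$ and $U=W^\circ\setminus\{x'\}$. So it satisfies (iii) in Theorem~\ref{t:A}, but the fiber condition fails. By Theorem~\ref{t:B} it is not an inter-model set for any internal space.

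The set $\Z+\{0,\sqrt2\}$ is mutually locally derivable with $\Z$. It has $s=2$ and $E=E_\Ad=\Z$, so $H_\Lambda=\Z$ and it is not Euclidean.

Let $\alpha$ be irrational and let $I\subseteq\T$ be a proper closed arc with distinct endpoints outside $\Z\alpha$. The set $\{m\in\Z\mid m\alpha\in I\}$ is a non-singular model set with internal space $\T$. It has $E_\Ad=\Z$ and $E=\Z+\Z\alpha$. By Theorem~\ref{t:C} it is conjugate to a Euclidean inter-model set, but it is not mutually locally derivable with one.

\subsection{Proof of Proposition \ref{p:example}}
Following \cite{KS14,KS17}, consider the primitive substitution
$$\theta:\quad a\mapsto ab\bar a,\qquad\bar a\mapsto a\bar b\bar a,\qquad b\mapsto a\bar b,\qquad\bar b\mapsto\bar ab,$$
with subshift $X_\theta$. Erasing the bars gives the square of the Fibonacci substitution. Define weights on $(a,\bar a,b,\bar b)$ by
$$v=(\tau,\tau,1,1),\qquad h=(1,-1,\tau^{-1},-\tau^{-1}),$$
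and extend them additively to words. Direct computation and Galois conjugation give
$$v\circ\theta=\tau^2v,\qquad h\circ\theta=\tau^{-1}h,\qquad v'\circ\theta=\tau^{-2}v',\qquad h'\circ\theta=-\tau h'.$$
Let $\Lambda$ be the set of endpoints of a tiling of $\R$ given by a sequence of $X_\theta$, with tile lengths $v+h=(\tau^2,\tau^{-1},\tau,\tau^{-2})$. Then $\Lambda$ is repetitive and $\Gamma=\Z[\tau]$. The four lengths are distinct, so $\Omega_\Lambda$ is the suspension of $X_\theta$ with roof function $v+h$.

Every word $w$ of $X_\theta$ is a concatenation of $k$-th images of letters, with at most four for each $k\ge0$. Each $k$ that occurs satisfies $\tau^{2k}\le v(w)$. Hence $h(w)$ and $v'(w)$ are bounded and $h'(w)=O(v(w)^{1/2})$, while $h'(\theta^k(a))=(-\tau)^k$. So on $\Lambda-\Lambda$ the map $x\mapsto x'$ is unbounded and is $O(|x|^{1/2})$.

Write $\varphi(x)=T(x,x')$ with $T$ a linear isomorphism of $\R^2$, and put $\ell=T(\cdot,0)$. Then $\varphi-\ell$ is unbounded and is $O(|x|^{1/2})$ on $\Lambda-\Lambda$. No linear map is at bounded distance from $\varphi$, so $\Lambda$ is not a Meyer set by Theorem~\ref{t:lag}. The flow defined by $\ell$ is conjugate, through $T$, to the rotation $\K$ of the Fibonacci CPS.

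Since $h$ is bounded on words, it is a continuous coboundary by the Gottschalk--Hedlund theorem \cite{GH55}. So $\Omega_\Lambda$ is conjugate to the suspension with roof function $v$. Erasing the bars maps this suspension onto the Fibonacci hull. The latter is the hull of a model set of the Fibonacci CPS \cite[Chapter 7]{BG13}, so it factors onto $\K$ with a one-point fiber.

By recognizability \cite{Mo92}, a Fibonacci sequence has a unique decomposition into $k$-th images of letters under the squared substitution. Over a block of type $a$, each preimage in $X_\theta$ carries $\theta^k(a)$ or $\theta^k(\bar a)$, and both words begin with $\theta^{k-1}(a)$. Thus, for each $R$, the open set of Fibonacci sequences whose preimages agree on $[-R,R]$ contains arbitrarily long orbit segments. By minimality it is dense. By Baire's theorem, a residual set of points of the Fibonacci hull have a unique preimage. The points of this hull that are alone in their fiber over $\K$ form a non-empty invariant $G_\delta$ set, which is residual too. A point in both sets gives a one-point fiber of $\Omega_\Lambda\to\K$. \qed

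\begin{thebibliography}{LLRSS20}

\bibitem[AC20]{AC20} M.~Allendes Cerda and D.~Coronel, \emph{Model sets with Euclidean internal space}, arXiv:2011.14449.

\bibitem[Au16a]{Au16a} J.-B.~Aujogue, \emph{On embedding of repetitive Meyer multiple sets into model multiple sets}, Ergodic Theory Dynam. Systems 36 (2016); arXiv:1405.3013.

\bibitem[Au16b]{Au16b} J.-B.~Aujogue, \emph{Optimal embedding of Meyer sets into model sets}, Proc. Amer. Math. Soc. 144 (2016); arXiv:1411.4976.

\bibitem[ABKL15]{ABKL15} J.-B.~Aujogue, M.~Barge, J.~Kellendonk and D.~Lenz, \emph{Equicontinuous factors, proximality and Ellis semigroup for Delone sets}, in: Mathematics of Aperiodic Order, Birkh\"auser, 2015; arXiv:1407.1787.

\bibitem[BG13]{BG13} M.~Baake and U.~Grimm, \emph{Aperiodic Order, Vol.~1}, Cambridge University Press, 2013.

\bibitem[BLM07]{BLM07} M.~Baake, D.~Lenz and R.~V.~Moody, \emph{Characterization of model sets by dynamical systems}, Ergodic Theory Dynam. Systems 27 (2007), 341--382.

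\bibitem[GH55]{GH55} W.~H.~Gottschalk and G.~A.~Hedlund, \emph{Topological Dynamics}, Amer. Math. Soc., 1955.

\bibitem[HeRo63]{HeRo} E.~Hewitt and K.~A.~Ross, \emph{Abstract Harmonic Analysis I}, Springer, 1963.

\bibitem[HuRi15]{HR15} C.~Huck and C.~Richard, \emph{On pattern entropy of weak model sets}, Discrete Comput. Geom. 54 (2015).

\bibitem[KR18]{KR18} G.~Keller and C.~Richard, \emph{Dynamics on the graph of the torus parametrization}, Ergodic Theory Dynam. Systems 38 (2018).

\bibitem[KS14]{KS14} J.~Kellendonk and L.~Sadun, \emph{Meyer sets, topological eigenvalues, and Cantor fiber bundles}, J. Lond. Math. Soc. 89 (2014); arXiv:1211.2250.

\bibitem[KS17]{KS17} J.~Kellendonk and L.~Sadun, \emph{Conjugacies of model sets}, Discrete Contin. Dyn. Syst. 37 (2017); arXiv:1406.3851.

\bibitem[KlSt21]{KlSt21} A.~Klick and N.~Strungaru, \emph{On higher dimensional arithmetic progressions in Meyer sets}, arXiv:2103.05049.

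\bibitem[La96]{La96} J.~C.~Lagarias, \emph{Meyer's concept of quasicrystal and quasiregular sets}, Comm. Math. Phys. 179 (1996), 365--376.

\bibitem[La99]{La99} J.~C.~Lagarias, \emph{Geometric models for quasicrystals I. Delone sets of finite type}, Discrete Comput. Geom. 21 (1999), 161--191.

\bibitem[LLRSS20]{LLRSS20} J.-Y.~Lee, D.~Lenz, C.~Richard, B.~Sing and N.~Strungaru, \emph{Modulated crystals and almost periodic measures}, Lett. Math. Phys. 110 (2020).

\bibitem[LRS24]{LRS24} D.~Lenz, C.~Richard and N.~Strungaru, \emph{Which Meyer sets are regular model sets? A characterization via almost periodicity}, arXiv:2410.22536.

\bibitem[Me72]{Me72} Y.~Meyer, \emph{Algebraic Numbers and Harmonic Analysis}, North-Holland, 1972.

\bibitem[Mo92]{Mo92} B.~Moss\'e, \emph{Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution}, Theoret. Comput. Sci. 99 (1992), 327--334.

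\bibitem[RS]{RS} C.~Richard and N.~Strungaru, \emph{Inter model sets in $\R^d$ are model sets}, Indag. Math.

\bibitem[Sch98]{Sch98} M.~Schlottmann, \emph{Cut-and-project sets in locally compact Abelian groups}, in: Quasicrystals and Discrete Geometry, Amer. Math. Soc., 1998, 247--264.

\bibitem[Sch00]{Sch00} M.~Schlottmann, \emph{Generalized model sets and dynamical systems}, in: Directions in Mathematical Quasicrystals, Amer. Math. Soc., 2000, 143--159.

\end{thebibliography}

\end{document}
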